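\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\st}[2]{\par\medskip #1. \textbf{#2.}}
\newcommand{\sub}[1]{\par\bigskip\textbf{#1}}
\newcommand{\pf}{\par\smallskip\textit{Proof}. }

\begin{document}
\title[Singular annuli]{Complex algebraic curves. Singular annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all singular algebraic curves in $\C^2$ which are homeomorphic to $\C^*$, without any regularity assumption. The list contains two infinite series which are missing from the conditional classification of Borodzik and \.Zo\l\c{a}dek. The main step is to show that, with two exceptions, such a curve meets some coordinate line in at most one point.
\end{abstract}

\maketitle

\section{The result}

An \textit{annulus} is the image $\cC\subset\C^2$ of a proper injective map $\C^*\ni t\mapsto(x(t),y(t))$ given by Laurent polynomials. Its singular points are cusps, and $t=0,\infty$ are its \textit{ends}. Two annuli are \textit{equivalent} if a polynomial automorphism of $\C^2$ takes one to the other. A component of an automorphism is called a \textit{coordinate}. An \textit{axis} of $\cC$ is the zero set of a coordinate which meets $\cC$ in at most one point, with arbitrary multiplicity.

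Borodzik and \.Zo\l\c{a}dek [BZ2] gave a list (a)--(w) of annuli under a conjectural bound for codimensions of singularities, called the regularity condition. (Labels refer to the arXiv version.) For singular annuli we remove this condition and correct the list.

\medskip
\textbf{Main Theorem.} \emph{Every singular annulus, and every annulus which has an axis, is equivalent to one of the following curves. All these curves are annuli.}

\smallskip
(1) $x=t^m$, $y=t^d+b_1t^{-m}+\dots+b_kt^{-km}$, \emph{where $m\ge1$, $\gcd(m,d)=1$ and $y$ has a pole at $0$.}

(2) $x=t^m(t-1)$, $y=x^{-k}(\psi-P(x))$. \emph{Here $m\geq 1$, $P$ is the Taylor polynomial of degree $<k$ of $\psi$ as a function of $x$ at $t=1$ ($P=0$ for $k\le0$), $k\in\Z$ is such that $y$ has a pole at $0$, and $\psi$ is one of}
\begin{gather*}
t^d\quad(d\in\Z,\ d\mid m\text{ or }d\mid m+1),\qquad (2t-1)^{2l+1}\quad(m=1,\ l\ge1),\\
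(3t-2)^2\quad(m=2),\qquad (4t-3)^2,\ (4t-1)^2\quad(m=3).
\end{gather*}

(3) $x=(t-1)^mt^{-r}$, $y=(t-1)^kt^{-s}$, \emph{where $m>r\ge0$, $k\ge1$, $\max(r,s)>0$ and}
\[
|ms-kr|=\gcd(m,k)+\gcd(r,s)+\gcd(m-r,k-s)-2.\tag{1.1}
\]

(4)--(11) $x=(t-1)^nt^{-r}$, $y=x^kY$, \emph{where $k\ge0$ and}
\[
\begin{array}{clll}
 &(n,r)&Y&\\ \hline
(4)&(2,1)&(t-1)(t+1)^{2l+1}t^{-l-1}&l\ge0\\
(5)&(3,2)&(t-1)(t-4)t^{-1}&\\
(6)&(4,3)&(t-1)^2(t-3)t^{-2}&\\
(7)&(4l,2l-1)&(t-1)^{2l}(t+1)t^{-l}&l\ge1\\
(8)&(4l+2,2l+1)&(t-1)^{2l+1}(t+1)t^{-l-1}&l\ge1\\
(9)&(6,3)&(t-1)^3(t+e^{\pi i/3})t^{-2}&\\
(10)&(2l,2[l/2])&(t-1)^{l-1}(t+1)t^{-[l/2]}&l\ge2\\
(11)&(6,2)&(t-1)^2(t+2)t^{-1}.&
\end{array}
\]

(12) $x=(t-1)^2(t+4+2\sqrt5)t^{-1}$, $y=(t-1)^4\bigl(t+\frac14(11+5\sqrt5)\bigr)t^{-2}$.

(13) $x=t^2+2t^{-1}$, $y=2t+t^{-2}$.

\bigskip
\textbf{Commentary.} The series overlap for some values of the parameters.

Items (1) and (2) correspond to (a)--(i) of [BZ2]. They are smooth, except for a cusp $\mathbf A_{2l}$ when $\psi=(2t-1)^{2l+1}$ and a cusp $\mathbf A_2$ when $\psi=(3t-2)^2$ or $(4t-3)^2$. Item (3) corresponds to (l)--(n), and (4)--(9) correspond to (j), (k), (p), (o), (q), (r). In (3)--(11) the only singular points other than $t=1$ are the cusps $\mathbf A_{2l}$, $\mathbf A_2$, $\mathbf A_2$ of (4), (5), (6). The curves (12) and (13) are (v) and (w), with cusps $2\mathbf A_4$ and $3\mathbf A_2$.

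The series (10) and (11) are new: for $k\ge1$ their members are not equivalent to any of (a)--(w) (Proposition 3.11). The regularity condition does not account for this. The curve $x=(t-1)^4t^{-2}$, $y=(t-1)^5(t+1)t^{-3}$ satisfies it, with codimensions $5+1$ in a space of dimension $6$. These curves are lost in [BZ2, 5.II], where division of $y$ by powers of $x$ can reverse an assumed inequality between the degrees.

It follows that singular annuli form countably many equivalence classes, that all of them other than (12) and (13) have an axis, and that (13) is the only annulus with more than two cusps.

\medskip
Curves homeomorphic to $\C$ are described by the theorems of Abhyankar--Moh--Suzuki and Zaidenberg--Lin [AM], [Su], [ZL]. For annuli, a weaker form of the regularity condition was proved in [BZ3]. It was used in [BZ4] to show that there are at most three cusps. Cassou-Nogu\`es, Koras and Russell [CKR] classified the smooth annuli which have an axis with intersection number at most one. The other smooth annuli are called sporadic. Koras, Palka and Russell [KPR] studied them and announced their classification. We do not treat smooth annuli without an axis, and these are the only annuli not covered by Main Theorem.

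As in [Or] and [BZ3], we compare the genus formula with the logarithmic Bogomolov--Miyaoka--Yau inequality. We sharpen the latter by deleting one exceptional curve per cusp from the boundary; a similar surgery is made at infinity in [KPR]. Small multiplicities are handled by a double covering, in the spirit of Zariski [Za]. The tower transformations, and the idea of dividing curves into types, come from [BZ2].

Section 2 contains the estimates. In Section 3 we classify annuli with an axis. Sections 4, 5 and 6 deal with the three types of singular annuli without an axis.

\section{Estimates for annuli}

\textbf{2.I. Layers.} Let $t^p,t^{-r}$ be the highest and the lowest power occurring in $x$, and let $t^q,t^{-s}$ be those in $y$. Put
\[
a=p+r,\quad b=q+s,\quad\Delta=ps-qr,\quad p'=\gcd(p,q),\quad r'=\gcd(r,s).
\]
We assume $a,b\ge1$ and, using $t\to1/t$, that $\Delta\ge0$. Since $\Delta=bp-aq=as-br$, properness gives $p,s>0$. We call $q/p$ and $s/r$ the \textit{slopes} of the ends, and we put
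\[
\theta=\frac qp+\frac rs=\frac ba+\frac ab-\Delta\Bigl(\frac1{pa}+\frac1{sb}\Bigr).\tag{2.1}
\]
Let $T$ be the toric completion of $\C^2$ obtained by adding the rays $-(p,q)$ and $-(r,s)$. The ends meet its boundary at smooth points, with multiplicities $p'$ and $r'$. These points can coincide only if $\Delta=0$. Put $c_\infty=\max(p',r')$ if $\Delta>0$, and $c_\infty=p'+r'=\gcd(a,b)$ if $\Delta=0$. Note that $p'r'\mid\Delta$.

\st{2.2}{Definition} Consider a germ of a curve at a smooth point of a boundary divisor $\{u=0\}$. Let $k(\rho)$, $\rho>0$, be the number of its Puiseux roots $v=v_i(u)$ of order $>\rho$. A maximal interval $I$ on which $k$ has a constant value $c\ge2$ is a \textit{layer} of \textit{order} $c$ and \textit{weight} $w=(c-1)|I|$. We make the toric modification given by the Newton polygon, add the exceptional curves to the boundary and repeat, until the crossings are normal. Applied to the ends, this defines the layers at infinity. Their orders are at most $c_\infty$.

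At a cusp with multiplicity $m$ and first characteristic exponent $\beta$ we make the weighted blow-up with weights proportional to $(m,\beta)$ and then proceed in the same way. To the cusp we also assign an \textit{initial layer}, of order $m$ and weight $(\beta-1)(1-1/m)$.

\medskip
For a single branch we always take $v$ of maximal contact. Then the layers of a branch $\bigl(\tau^m,\tau^\beta(1+\dots)\bigr)$, $m\ne0$, other than the initial one, are as follows. Put $c_1=\gcd(m,\beta)$. While $c_i>1$, let $l_1+\dots+l_i$ be the least exponent in the bracket not divisible by $c_i$, and put $c_{i+1}=\gcd(c_i,l_i)$. The $i$-th layer has order $c_i$, \textit{length} $l_i$ and weight $l_i(1-1/c_i)$. For a cusp, the sum of $cw$ over all its layers is the Milnor number $\mu$.

For a cusp put $\varepsilon=1-\frac1m-\frac1\beta-\frac1{m\beta}$ if $\gcd(m,\beta)=1$. Otherwise put $\varepsilon=1-\frac1c-\frac1{cl}$, where $c$ and $l$ belong to its last layer. Thus $\varepsilon\ge0$. The number $\eta=m-\frac1m-\frac m\beta+\varepsilon$ satisfies
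\[
\eta=2-\tfrac7{2\beta}\ge\tfrac56\ \ (m=2),\qquad\eta\ge\tfrac94\ \ (m=3),\qquad\eta>3\ \ (m\ge4).\tag{2.3}
\]

\st{2.4}{Proposition} \emph{With sums taken over all layers and all cusps,}
\begin{gather*}
\sum cw=ab-a-b+\Delta=a(s-1)+b(p-1),\tag{2.5}\\
\sum w+\sum\eta\le a+b+1-\theta.\tag{2.6}
\end{gather*}
\pf On $T$ and its modifications let $E$ be the strict transform of $\cC$, let $D$ be the reduced complement of $U=\C^2\setminus\cC$, and let $L=K+D$. On $T$ we have $L\sim E-H_x-H_y$, where $H_x,H_y$ are the closures of $\{x=0\}$, $\{y=0\}$. Moreover
\[
H_x^2=r/s,\quad H_y^2=q/p,\quad H_xH_y=1,\quad EH_x=a,\quad EH_y=b.
\]
The last two equalities show that the equation $f$ of $\cC$ has poles of orders $bp/p'$ and $as/r'$ along the boundary. So $E^2=bp+as=ab+\Delta$, and
\[
LE=ab+\Delta-a-b,\qquad L^2-LE=2+\theta-a-b.
\]
By toric intersection theory, a modification from Definition 2.2 lowers $LE$ by $\int k(k-1)\,d\rho$ and $L^2$ by $\int(k-1)^2d\rho$, the integrals being over $\{k\ge1\}$. Thus a layer lowers $LE$ by $cw$ and raises $L^2-LE$ by $w$. The first blow-up of a cusp lowers $LE$ by $m\beta-m-\beta$ and $L^2$ by $(m\beta-m-\beta)^2/m\beta$. In terms of the initial layer, it lowers $LE$ by $mw-1$ and raises $L^2-LE$ by $w+\eta-\varepsilon-1$. On the final surface $X$, adjunction shows that $LE$ is the number of cusps. This gives (2.5) and
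\[
L^2=2+\theta-a-b+\sum w+\sum(\eta-\varepsilon).
\]

We use the following case of [La, Theorem 0.1]. Let $(X,D')$ be a projective log canonical surface with quotient singularities and reduced boundary, and let a multiple of $K+D'$ be effective. Then $(K+D')^2\le3e$, where $e=\chi(X\setminus D')-\sum_{P\notin D'}(1-1/|G_P|)$ and $G_P$ are the local groups.

Let $D'$ be $D$ without the last exceptional curve $F$ of each cusp. On a resolution of $X$, the curve $E$ and a chain of curves at infinity form a cycle $Z$, and $h^0(K+Z)=h^1(\mathcal O_Z)=1$. The image of $Z$ lies in $D'$, so $K+D'$ is effective.

If $\gcd(m,\beta)=1$, then $F^2=-1/m\beta$, and $F\setminus D'\simeq\C$ carries singular points of orders $m$ and $\beta$. Otherwise $F^2=-1/cl$, and $F\setminus D'\simeq\C^*$ carries one singular point, of order $c$. In both cases $F$ contributes $-LF$ to $e$, and $LF+F^2=\varepsilon$. As $\chi(U)=1$, we get $(L-\sum F)^2\le3(1-\sum LF)$, that is, $L^2\le3-\sum\varepsilon$. $\qed$

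\st{2.7}{Remark} If the parametrization is only generically injective, then twice the sum of the intersection numbers of distinct finite branches must be added to the left side of (2.5). So for such a map (2.5) implies injectivity.

\medskip
For $\lambda>0$ put $\cL_\lambda=\sum(\lambda-c)w+\lambda\sum\eta$. Subtracting (2.5) from $\lambda$ times (2.6), we obtain an inequality which we write in two ways:
\begin{gather*}
(a-\lambda-1)(b-\lambda-1)+\Delta+\lambda\theta+\cL_\lambda\le\lambda^2+3\lambda+1,\tag{2.8}\\
(s-\lambda)\Bigl(a-1+\frac{\lambda-a}s\Bigr)+(p-\lambda)\Bigl(b-\frac bp+\frac sp-\frac\lambda s\Bigr)+\cL_\lambda\le3\lambda.\tag{2.9}
\end{gather*}
If $\cC$ is singular and no layer has order above $\lambda$, then (2.3) gives
\[
\cL_\lambda\ge\tfrac{11}6\lambda-2.\tag{2.10}
\]

\sub{2.II. Two further restrictions.} The cusps $\mathbf A_{2k}$, $\mathbf E_6$, $\mathbf E_8$, that is, those with $\frac1m+\frac1\beta>\frac12$, are called \textit{simple}.

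\st{2.11}{Lemma} \emph{The form $\omega=dx\wedge dy/\sqrt f$ is not square integrable. In particular, if all cusps are simple and $c_\infty\le2$, then $b\le2+2q/p$ or $a\le2+2r/s$.}
\pf Let $\widetilde U\to U$ be the covering defined by $\sqrt f$. The anti-invariant part of $H^2(\widetilde U,\C)$ is the cohomology of $U$ in a rank one local system, which is defined over $\Z$ and is trivial modulo $2$. So its dimension is at most $\dim H^2(U,\mathbb F_2)$, which is $1$ by Alexander duality. A square integrable $\omega$ would extend holomorphically to a smooth completion $W$ of $\widetilde U$. The kernel of $H^2(W)\to H^2(\widetilde U)$ is spanned by divisor classes. Hence $\omega$ and $\bar\omega$ would give two independent anti-invariant classes.

Near simple cusps $\omega$ is square integrable. If both inequalities fail, then $xy/\sqrt f$ vanishes along the boundary of $T$, to the orders $(bp/2-p-q)/p'$ and $(as/2-r-s)/r'$. For $c_\infty\le2$ the boundary plus $\frac12E$ is log canonical at infinity, by inversion of adjunction. So $\omega=\frac{xy}{\sqrt f}\frac{dx}x\wedge\frac{dy}y$ is square integrable there too. $\qed$

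\st{2.12}{Lemma} \emph{Let $F,G$ be Laurent polynomials such that $R=d\log G/d\log F$ is not constant.}

\emph{(a) If locally $F=\tau^m$ and $G=\tau^\beta(\gamma_0+\gamma_1\tau^l+\dots)$, with $m\gamma_0\gamma_1\neq0$, then $R$ takes the value $\beta/m$ at $\tau=0$ with multiplicity $l$.}

\emph{(b) The degree of $R$ is at most the number of distinct zeros of $FG$ in $\C^*$. If $F'$ and $G'$ have a common zero in $\C^*$, it is less than the number of zeros of $FG$ in $\C^*$ counted with multiplicity.}
\pf Part (a) follows by differentiation. In (b), if there are $h$ distinct zeros, then both forms are sections of one line bundle of degree $h$. A common zero of $F',G'$ is either a common zero of these sections or a multiple zero of $FG$. $\qed$

\sub{2.III. The three types.} By the \textit{degree} of a coordinate we mean its degree as a rational function of $t$. If $\cC$ has no axis, then
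\[
\text{the order of a coordinate at a point of $\C^*$ is less than its degree.}\tag{2.13}
\]
Let $n$ be the least degree of a coordinate. All multiplicities of cusps are then less than $n$. Also $n\ge3$, because a function of degree at most $2$ takes some finite value at one point only.

\st{2.14}{Proposition} \emph{In suitable coordinates an annulus without an axis has one of the following types:}
\[
\begin{array}{ll}
\binom++:&q,r\ge0,\quad n=a\le b,\quad c_\infty\le a/2;\\[2pt]
\binom-+:&q<0<r,\quad 2p>n,\quad a,s\ge n,\quad b\ge2,\quad r'\le\min(p,s/2);\\[2pt]
\binom--:&q,r<0,\quad n=p\le s,\quad a,b\ge2.
\end{array}
\]
\pf Take $x$ of degree $n$ and fix a pole of $x$ of the greatest order $P$, the \textit{main pole}. Adding a polynomial in $x$ to $y$, we arrange that the order $Q\ge0$ of the pole of $y$ there is not a positive multiple of $P$. Among such $y$ we take one of the least degree.

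If $Q=0$ and $P>n/2$, translate $y$ so that it vanishes at the main pole. If $x$ has two poles, we get Type $\binom-+$. Otherwise we translate $x$ so that it vanishes at the other end, and get Type $\binom--$. If $Q>0$, $P=n$ and $y$ has a pole of order $>n/2$ at the other end, we get Type $\binom-+$ after translating $x$ and exchanging $x$ with $y$. In the remaining cases a generic translation gives Type $\binom++$. Always $a,b\ge2$, since there is no axis. $\qed$

\section{Annuli with an axis}

\textbf{3.I. Pairs.} A \textit{pair} consists of $x=(t-1)^nt^{-r}$, where $n=p+r$ and $p,r\ge1$, and of $y\in\C[t,t^{-1},(t-1)^{-1}]$, such that $(x,y)$ is injective on $\C\setminus\{0,1\}$. \textit{Tower equivalence} of pairs is generated by $t\to1/t$ (with $x\to\pm x$) and by $y\to\gamma x^jy+P(x)$, where $\gamma\ne0$, $j\in\Z$ and $P$ is a Laurent polynomial. A pair with $y=(t-1)^kt^{-s}$ is \textit{monomial}.

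\st{3.1}{Proposition} \emph{The functions $(x,Y)$ in \textup{(4)--(11)} are pairs. Every pair is tower equivalent to one of them or to a monomial pair.}

\medskip
For $n=2$ we have $x=t+t^{-1}-2$. Injectivity means that $y(t)-y(1/t)$ is a nonzero multiple of $(t-1)^{2i+1}(t+1)^{2l+1}t^{-i-l-1}$. This gives (4).

Let $n\ge3$. Write $y=(t-1)^\beta Q(t)t^{-s}$, where $Q(0)Q(1)\ne0$ and $\deg Q=\kappa$. Subtracting multiples of powers of $x$, we get $n\nmid\beta$. Put $c_0=\gcd(n,\beta)$. In this section the ends are not ordered: we put $D=ps-qr$ and $\Delta=|D|$, and $\hat p$ is the order of the pole of $x$ with the smaller slope.

For large $k$ the curve $(x,x^ky)$ is an annulus with a cusp of multiplicity $n$ at $t=1$. A \textit{second cusp} can occur only at the critical point $t=-r/p$ of $x$. Let $\Gamma$ and $\cL'_\lambda$ denote $\sum cw$ and $\cL_\lambda$ with the initial layer and the number $\eta$ of the cusp $t=1$ left out. They do not depend on $k$. Letting $k\to\infty$ in Proposition 2.4, we obtain
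\begin{gather*}
\Gamma=\kappa(n-1)+\Delta-1,\tag{3.2}\\
\kappa(n-1)\Bigl(1-\frac\lambda n\Bigr)+\Delta\Bigl(1-\frac\lambda{\hat pn}\Bigr)+\cL'_\lambda+\lambda\varepsilon\le2\lambda+1.\tag{3.3}
\end{gather*}
Here $\varepsilon$ belongs to the cusp $t=1$, and $\varepsilon=1-1/n$ if $c_0=1$.

\st{3.4}{Lemma} (Compare [BZ2, Lemma 5.15].) \emph{The functions $x$ and $(t-1)^kt^{-s}$ form a pair if and only if \textup{(1.1)} holds with $m=n$. In this case either two of the three greatest common divisors equal $1$, or all of them equal $2$.}
\pf Let $G=\{(A,B)\in(\C^*)^2:B^n=A^r,\ B^k=A^s\}$. Through $A=t'/t$, $B=(t'-1)/(t-1)$, the double points correspond to the elements of $G$ outside the subgroups $A=1$, $B=1$, $A=B$. These subgroups meet pairwise trivially, and their orders are the three divisors. The order of $G$ is $|ns-kr|$, or infinity if $ns=kr$. This gives (1.1). A group covered by three such subgroups is one of them or is the Klein group. $\qed$

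\st{3.5}{Lemma} \emph{Up to tower equivalence, $\kappa=0$ or $c_0,c_\infty\le n/2$.}
\pf Let $p\ge r$. As long as $q/p$ is an integer greater than $\beta/n$, we lower it by subtracting a multiple of $x^{q/p}$. We are done, unless $\kappa\geq1$, $p>r$ and we stop at an integer less than $\beta/n$. Dividing by a power of $x$, we then get $q=0$, $\beta\ge1$ and $s=\beta+\kappa$. For $\lambda=p$, (3.3) reads
\[
(1-1/n)(\kappa r+ps)+p\varepsilon+\cL'_p\le2p+1.
\]
Since $s\ge3$ or $\beta=1$, the left side is at least $(1-1/n)(r+3p)>2p+n-3$. So $n=3$ and $\varepsilon=\frac23$. Then $\kappa=\beta=1$ and there is no second cusp. Thus $\Gamma=5$ must come from $t=\infty$. But, with $u=1/t$, we have $x=(1-u)^3u^{-2}$ and $y=(1-u)(1+\xi u)$. This end contributes $1$ if $\xi\ne1$ and $3$ if $\xi=1$. $\qed$

\medskip
From now on $c_0,c_\infty\le n/2$. The function $R=d\log y/d\log x$ has degree at most $\kappa+1$. Its values at $1,\infty,0$ are $\beta/n$, $q/p$, $s/r$.

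\st{3.6}{Lemma} \emph{We have $\kappa\le1$.}
\pf Suppose $\kappa\ge2$. If $n=3$, then $\Delta\ge1$ and all of $\Gamma\ge4$ comes from the second cusp, which therefore has $\eta\ge\frac{13}{10}$. Now (3.3) with $\lambda=2$ gives $\frac43+\frac13+\frac{13}5+\frac43\le5$, which is false. For $n\ge4$ we take $\lambda=n/2$:
\[
\tfrac12(\kappa-2)(n-1)+\Delta\bigl(1-\tfrac1{2\hat p}\bigr)+\cL'_{n/2}+\tfrac n2\varepsilon\le2.\tag{3.7}
\]
Recall that $b=\beta+\kappa$, and that $\Delta=0$ requires $2\le\gcd(n,b)\le n/2$.

If $c_0=1$, then $n\le5$, $\kappa=2$ and $\Delta\ne0$. So $n=4$, $\Delta=1$ and there is no second cusp. There are no layers left to give $\Gamma=6$.

Let $c_0=2$ and $n=4$. Either $\kappa=2$ and $4\mid\Delta\ne0$, or $\kappa=3$ and $\Delta$ is odd. In both cases (3.7) forces $\hat p=1$, $\cL'_2=\varepsilon=0$ and $\Gamma=9$. The only available layer is at $t=1$. Its length is $9$, so $\varepsilon>0$, a contradiction.

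Let $c_0\ge2$ and $n\ge6$, so $\kappa=2$. The last layer at $t=1$ gives $\cL'_{n/2}+\varepsilon>0$. Hence $\Delta\le3$, with equality only if $\hat p=1$. If $\Delta>0$, then $c_\infty\le n/3$, because $c_\infty=3$ implies $3\mid n-1$ and $n$ is composite. By (3.7), the layers of order $\le n/3$ contribute at most $2\cL'_{n/2}\le4-\Delta$ to $\Gamma$. So the other layers contribute $\Gamma_*\ge2n-7+2\Delta$. They lie either at $t=1$, with $c_0=n/2$, or at infinity, with $\Delta=0$ and $\gcd(n,b)=n/2$. They do not occur at both places, since $b-\beta=2$.

For $n=6$ the second possibility would give $c_0=1$. So $c_0=3$ and $\Delta\ge1$, the layer at $t=1$ has length at least $4$, and $3\varepsilon\ge\frac74$. This violates (3.7).

For $n\ge8$ we use $\deg R\le3$. The multiplicity of $R$ at $t=1$ is at most $3$. If $\Delta=0$, so is the sum of its multiplicities at $0$ and $\infty$. By Lemma 2.12, the layers in question arise in the first step of Definition 2.2, with $\int k\,d\rho\le3$. Hence $\Gamma_*\le3(n/2-1)$. This forces $n=8$, $\Gamma_*=9$ and $\varepsilon=0$, and all four Puiseux roots have order $\frac34$. At $t=1$ this gives $\varepsilon>0$. At infinity it is impossible, since the roots belong to two branches. $\qed$

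\medskip
Now let $\kappa=1$ and $Q=t-\zeta$. Then
\[
\Gamma=n-2+\Delta,\qquad ns-r\beta=D+r,\qquad p\beta-nq=D-p.
\]
So $c_0$ divides $D+r$ and $D-p$. If $\Delta>0$, then $\Delta\ge p'r'\ge p'+r'-1$. The map $(x,y)$ is automatically generically injective, since $y$ has exactly one zero on $\{x\neq0\}$ and it is simple. Thus Remark 2.7 shows that the curves found in the next two lemmas are pairs.

\st{3.8}{Lemma} \emph{If there is a second cusp, we get \textup{(5)} or \textup{(6)}.}
\pf Here $\deg R=1$. So the second cusp is $\mathbf A_2$, the numbers $D$, $D+r$, $D-p$ are nonzero, and the layers at $0,1,\infty$ have length $1$. Now (3.2) becomes
\[
(n-c_0)+(\Delta+1-p'-r')=2.
\]
Hence $\Delta=p'+r'-1$ and $(n,c_0)=(3,1)$ or $(4,2)$. If $p=r=2$, then $D\equiv2\pmod4$ and $D\ne\pm2$, so $\Delta$ is too large. Thus we may take $p=1$, and $\Delta=1$. With $0<\beta<n$ we find $(\beta,q,s)=(1,1,1)$ or $(2,1,2)$. The condition $y'(-r)=0$ gives $\zeta=4$ or $\zeta=3$. $\qed$

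\st{3.9}{Lemma} \emph{If there is no second cusp and $\Delta>0$, we get \textup{(7)} or a pair tower equivalent to a monomial one.}
\pf Here $\deg R=2$. Let $O,O',O''$ be the points $1,\infty,0$ in cyclic order. Let $\alpha',\alpha''$ and $\beta',\beta''$ be the orders of $x$ and $y$ at $O',O''$. Take the coordinate $\vartheta$ on $\mathbb P^1$ in which the three points are $\infty,-\alpha'',\alpha'$. The critical point of $x$ is $\alpha'-\alpha''$. Expanding at $O$, we see that $R$ is ramified there if and only if the zero $\zeta$ lies at $\vartheta=\alpha''\beta'-\alpha'\beta''$. These two points are the poles of $R$. So in this case the involution $\sigma$ preserving $R$ is the reflection in their midpoint $\vartheta_*$, which is the other ramification point.

Let $c\in\{c_0,p',r'\}$ belong to $O$. If $R$ is unramified at $O$, this point contributes $c-1$ to $\Gamma$. Otherwise it contributes $2c-2$ for odd $c$, and $2c-2+l$ for even $c$, where $l$ is the order of $(x\circ\sigma)/x-1$ at $O$. Expansion of $\log x$ gives $l=1$ if $\vartheta_*\ne0$. If $\vartheta_*=0$, it gives $l=3$, since then $\alpha'=\alpha''$ would imply $D=0$. Up to $t\to1/t$ there are six cases.

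(i) \emph{$R$ is ramified at $1$ and $\infty$.} Then $D=-n$, and $c_0,p',r'$ divide $d=\gcd(p,r)$. From $\Gamma=2n-2\le5d-3$ we get $p=r=d$ and $\beta=2s+1$. So $c_0$ is odd and prime to $r'$. Now (3.2) gives $4d+2\le2c_0+2p'+r'$, which is impossible.

(ii) \emph{$R$ is ramified at $\infty$ and $0$.} Then $D=p-r$, say $p>r$, and $c_0,p',r'$ divide $r$. We have $2p-2=\Gamma\le c_0+2p'+2r'-3\le r+2\Delta-1$. So $r=1$, but then $\Gamma=0$.

(iii) \emph{$R$ is ramified at $\infty$, with $l=3$.} Then $\Delta=n+2r$, while $\Gamma\le c_0+2p'+r'-1\le\frac32n+r-1$. This contradicts (3.2).

(iv) \emph{$R$ is ramified at $1$, with $l=3$.} Then $D=r-p$, say $p>r$, and (3.2) reads $2p-2c_0=p'+r'+1$. As $R(1)\ne R(0)$, we have $c_0\le|2r-p|$. So $2p-2c_0\ge4\min(\Delta,r)$. This is too much, since $p'$ and $r'$ divide both $\Delta$ and $r$.

(v) \emph{Among the three points $R$ is ramified at $\infty$ only, and (iii) does not hold.} Then (3.2) gives $n\le c_0+p'$. So $c_0=p'=p=\Delta=n/2$. Hence $n\mid2q$, and $\beta=2q$ or $2q-2$. This forces $n=4$ and, up to a power of $x$, $y=(t-1)^2(t-2)/t$. Then $x-y=(t-1)^2t^{-2}$ is monomial.

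(vi) \emph{$R$ is unramified at the ends, and (iv) does not hold.} The point $t=1$ must contribute at least $n-1$. So $R$ is ramified there, $c_0=n/2$ is even and, say, $r'=1$, $\Delta=p'$. The number $p-D$ is a multiple of $n/2$, different from $0$ and $n$, and $|D|\le n/2$. So $p-D=n/2$. Taking $\beta=n/2$, we get $p=2q-1$. Thus $\Delta=1$ and $p=n/2\pm1$. The ramification condition gives $\zeta=-1$. This is (7), and (3.2) holds. $\qed$

\st{3.10}{Lemma} \emph{If $\Delta=0$, the pairs are exactly \textup{(8)--(11)}.}
\pf Let $p'\ge r'$, $g=p'+r'$, $n=p_1g$ and $b=q_1g$, so $p_1\ge2$. Put
\[
\omega=\frac{t-\zeta}{t-1},\qquad H(\omega)=(\omega-1)^{p'}(\omega-\zeta)^{r'}=\sum H_i\omega^i.
\]
Up to constant factors, $x=H^{-p_1}$ and $y=H^{-q_1}\omega$. Let $jq_1\equiv1\pmod{p_1}$. For $\epsilon^{p_1}=1$, $\epsilon\ne1$, put $P_\epsilon=H(\epsilon\omega)-\epsilon^jH(\omega)$; note that $P_\epsilon(0)\ne0$. Injectivity means that every root of every $P_\epsilon$ is a root of $H$. For $\epsilon\ne\zeta^{\pm1}$ this says that $P_\epsilon$ is constant.

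Suppose that such an $\epsilon$ exists. Then $\epsilon^g=\epsilon^j$ and $H_{g-1}=0$, so $\zeta=-p'/r'$. If $g=2$, then $H=\omega^2-1$ and the condition is $j\equiv2$. This is (8). If $g\ge3$, then $H_{g-2}\ne0$, so $\epsilon=-1$ and $|\zeta|\ne1$. Hence $p_1=2$. Moreover $g=3$, for otherwise $H_{g-3}=0$ and $p'+r'\zeta^3=0$. This is (11).

Otherwise $p_1\le3$ and $\zeta$ is a primitive root of unity of order $p_1$. For $p_1=2$ we have $P_{-1}=(\omega^2-1)^{r'}[(-\omega-1)^{p'-r'}+(\omega-1)^{p'-r'}]$. The bracket must be constant, so $p'-r'\le1$. This is (10). For $p_1=3$ we have
\[
P_\zeta=(\omega-1)^{r'}\bigl[\zeta^g(\omega-\zeta^2)^{p'}-\zeta^j(\omega-1)^{p'-r'}(\omega-\zeta)^{r'}\bigr].
\]
If $p'>r'$, the bracket must be constant. Then $p'\zeta^2=p'-r'+r'\zeta$, which is false. If $p'=r'$, put $M=(\omega-\zeta^2)/(\omega-\zeta)$. All solutions of $M^{p'}=\zeta^{j-g}$ must be among $M(\infty)=1$ and $M(1)=-\zeta^2$. So $p'=1$ and $j\equiv2$. This is (9). $\qed$

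\medskip
Proposition 3.1 is proved.

\sub{3.II. From pairs to annuli.} Let $\{x=0\}$ be an axis. We may assume $x=t^d(t-1)^e$ with $e\ge0$. Up to $t\to1/t$ there are four cases.

\textbf{Case A:} $e=0$, $d>0$. For a primitive $d$-th root of unity $\zeta\ne1$, the difference $y(\zeta t)-y(t)$ must be a monomial. This gives (1), as in [BZ2, Lemma 3.2].

\textbf{Case B:} $d=0$. For $e=1$ or $2$ the line $x=(-1)^e$ is an axis covered by Case A or D. Let $e\ge3$, $\tau=t-1$, and let $\zeta$ be a primitive $e$-th root of unity. Injectivity gives
\[
y(\zeta\tau)-y(\tau)=\gamma\tau^k(1+\tau)^{-s}(1+\zeta\tau)^{-s}.
\]
If $s\ge2$, the ratio of the two leading coefficients of $y$ at $\tau=-1$ is $-k-s\zeta/(1-\zeta)$. Its imaginary part is nonzero and changes sign when $\zeta$ is replaced by $\bar\zeta$, which is absurd. So $s=1$, and comparison of the two residues gives $k=ie+1$. Then $y=\gamma'x^i/t+P(x)$. This is (3), or (1) if $i=0$.

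\textbf{Case C:} $-e<d<0$. Here $(x,y)$ is a pair. So $y=\gamma x^kY+P(x)$, with $Y$ as in Proposition 3.1 and $0<\operatorname{ord}_1Y<n$. Regularity at $t=1$ means that $k\ge0$ and $P$ is a polynomial. We get (3)--(11).

\textbf{Case D:} $d,e>0$. In the parameter $t_1=t/(t-1)$ the functions $(1/x,y)$ form a pair with $p=e$ and $r=d$. Thus $y=\gamma x^{j}(Y+P(1/x))$, with $Y$ as in Proposition 3.1, up to $t_1\to1/t_1$. The function $y$ is regular at $t_1=\infty$ and has a pole at $t_1=0$.

If $e=1$, the pair is monomial, or (4), (5), (6), or (7) with $l=1$. In the parameter $t$ these are represented by the functions $\psi$ in (2). Regularity at $t=1$ determines the polar part, and we get (2).

Let $e\ge2$. If the slope $q/p$ of $Y$ is not an integer, then $q/p<j<s/r$. Hence $\Delta=p(s-jr)+r(jp-q)\ge n$. This excludes (5)--(11), where $\Delta\le1$ and the multiple poles of $1/x$ have nonintegral slopes. For monomial $Y$ with $n\nmid\beta$ it is impossible by Lemma 3.4. So we may take $Y=(1-1/t_1)^s=t^{-s}$. By Lemma 3.4, either $|s|=1$, or $|s|=2$ and $r$ is even. As $Y-1$ has slope $-1/p$ at $t_1=\infty$, we get $-1/p<j<\max(s,0)/r\le1$. So $j=0$, the function $t^{-s}$ is a coordinate, and we are in Case A.

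Conversely, the curves (1)--(11) are proper. They are injective by the above, since in (2)--(11) only $t=1$ is mapped to $\{x=0\}$. This proves Main Theorem for annuli with an axis.

\st{3.11}{Proposition} \emph{For $k\ge1$ the curves \textup{(10)} and \textup{(11)} are not equivalent to any curve listed in \textup{[BZ2]}.}
\pf At both ends the orders of the poles of $(x,y)$ are proportional to $(2,2k+1)$. By a standard consequence of Jung's theorem, the Newton polygon of a coordinate, with the origin added, has vertices $(0,0)$, $(i,0)$, $(0,j)$, where $i\mid j$ or $j\mid i$. So its leading part for these weights is a monomial. Hence $\Delta=0$ in all coordinates. Among the singular curves in [BZ2] only (q) and (r) have $\Delta=0$. Their cusps have odd $m$ or $\gcd(m,\beta)\ge3$. In (10) and (11) the number $m$ is even and $\gcd(m,\beta)\le2$. $\qed$

\section{Annuli of Type $\binom++$}

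In the rest of the paper $\cC$ is singular and has no axis. We show that it is (12) or (13).

For Type $\binom++$ put $\Delta_\lambda=\Delta(1-\frac\lambda{pa}-\frac\lambda{sb})$, so that $\Delta+\lambda\theta=\lambda(\frac ba+\frac ab)+\Delta_\lambda$. If $p=1$, then $s\ge a-1$, and if $s=1$, then $p=a$. Therefore
\[
\Delta_\lambda\ge0\ \text{ for }\lambda\le a-1,\qquad\Delta_\lambda\ge\tfrac25\Delta\ \text{ for }3\le\lambda\le a/2.\tag{4.1}
\]
If $\Delta=0$, then $a\nmid b$ and $b\ge a+c_\infty\ge3c_\infty$.

\sub{4.I. All cusps are simple and $c_\infty\le2$.} Lemma 2.11 gives $(a-2)(b-2)\le4$, with equality only if $\Delta=0$. So $a=3$ and $b\le5$. By the same lemma and the choice of $y$, the quadruple $(p,q;r,s)$ is one of
\[
(1,0;2,3),\quad(3,2;0,1),\quad(2,1;1,2),\quad(2,3;1,2).
\]
All cusps have multiplicity $2$, and there are no layers at infinity.

The first three curves are quartics with $\sum\mu=6$. The tangent at a cusp with $\mu\ge4$ would be an axis, so there are three cusps. This excludes the first two cases, where $x$ or $y$ is a cubic polynomial in $t^{\pm1}$. In the third case the cubics $t^2x'$ and $t^3y'$ are proportional. One lacks the term $t$ and the other lacks $t^2$. This gives (13).

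In the last case $\sum\mu=8$ (compare [BZ2, Lemma 5.8]). At a cusp with $\mu\ge6$ some $y-P(x)$ with $\deg P\le2$ would vanish to order $6$, against (2.13). As $x$ has three critical points in $\C^*$, there is a cusp $\mathbf A_4$. So we may write $x=(t-1)^2(t+\alpha)/t$ and $y=(t-1)^4(t+\gamma)/t^2$. Any other cusp is a critical point of $y/x^2=(t+\gamma)/(t+\alpha)^2$. Thus it lies at $t_2=\alpha-2\gamma$ and is of type $\mathbf A_4$. With $v=(t-t_2)/(t+\alpha)$, the function $y/x^2$ is linear in $v^2$, and
\[
x=\mathrm{const}\cdot\frac{(1-uv)^2}{(1-v)^2(1-u_0v)},\qquad u=\frac{1+\alpha}{1-t_2},\quad u_0=-\frac\alpha{t_2}\ne0.
\]
The terms $v$ and $v^3$ of $\log x$ must vanish: $u_0=2(u-1)$ and $u_0^3=2(u^3-1)$. Hence $u^2-3u+1=0$, $t_2=-u$ and $\alpha=4u-2$. The two solutions differ by exchanging the cusps, and we get (12). By Remark 2.7, (12) and (13) are annuli.

\sub{4.II. When infinity dominates.} Suppose that $\lambda=c_\infty\ge3$ and no cusp has multiplicity above $\lambda$. By (2.8) and (2.10),
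\[
(a-\lambda-1)(b-\lambda-1)+\Delta+\lambda\theta\le\lambda^2+\tfrac76\lambda+3.
\]
We show that the left side is at least $2\lambda^2-\lambda+1$, which is a contradiction. For $b\ge3\lambda$ this follows from $a\ge2\lambda$ and (4.1). For $b<3\lambda$ we have $\Delta>0$, and at one end the orders of the poles are $\lambda$ times $(1,0)$, $(0,1)$, $(2,1)$ or $(1,2)$. (The vector $(1,1)$ is excluded by the choice of $y$.) Then $\Delta/\lambda$ equals $b$, $a$, $2b-a$ or $2a-b$. So $\Delta\ge\lambda(\lambda+1)$, which suffices.

\sub{4.III. When a cusp dominates.} It remains to exclude the following situation: a cusp of the greatest multiplicity has $m\ge3$ and $m>c_\infty$, and $\beta\ge7$ if $m=3$. We put it at $t=1$. Let $\Gamma$ and $\cL'$ denote $\sum cw$ and $\cL_m$ without its initial layer and its number $\eta$. Put
\[
k=a-m\ge1,\quad A=(k-1)(b-m-1),\quad S=\Delta+m\theta,\quad B=S-2m.
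\]
Thus $B=m(b-a)^2/ab+\Delta_m\ge0$. Formulas (2.5) and (2.8) become
\begin{gather*}
\Gamma=k(b-1)+(b-\beta)(m-1)+\Delta-1,\tag{4.2}\\
A+B+\cL'\le\Lambda:=m+2+m^2/\beta-m\varepsilon.\tag{4.3}
\end{gather*}
If $c_0=\gcd(m,\beta)$ equals $1$, then $\Lambda=3+(m^2+m+1)/\beta$. This is at most $\frac{34}7$ for $m=3$, and at most $m+\frac{16}5$ for $m\ge4$. If $c_0>1$, then $\beta\ge m+2$ and $\cL'\ge(m-c_0)(1-1/c_0)\ge m/2-1$. So in both cases
\[
\Lambda\le2m+\tfrac23,\qquad A+B\le m/2+3+m^2/\beta\qquad(m\ge4).\tag{4.4}
\]

Since $\Lambda<\frac94m$, all other cusps have multiplicity $2$. Also $a<2m$. Indeed, otherwise $A\ge(m-1)^2$, which leaves only $m=3$ and $a=b=6$; but then $\Delta\ge6$ and $A+B>6$ by (4.1).

Let $j-1$ be the integer part of the slope of the main pole. We now add to $y$ a generic polynomial in $x$ of degree $j-1$. The type is preserved and $c_\infty\le a/2<m$, so (4.1)--(4.4) remain valid. We have $j-1\le q/p<j$.

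Put $\lambda=\max(2,c_0,c_\infty)\le a/2$. This bounds the orders of the layers counted in $\Gamma$. Hence
\[
\cL'\ge\rho\,\Gamma,\qquad\rho:=m/\lambda-1\ge(m-k)/a.
\]

\medskip
\textbf{Case A:} $\beta<b$. Proposition 2.4 and (4.2) give
\[
k(b-1-\lambda)+(b-\beta)(m-1-\lambda)+\Delta_\lambda+\lambda\varepsilon\le2\lambda+1+\lambda\Bigl(\frac\beta m+\frac m\beta-\frac ba-\frac ab\Bigr).
\]
The last bracket is at most $\frac{b-1}m-\frac ba=\frac{kb-a}{am}$. Using $\lambda\le a/2$ and $b-\beta\ge1$, we obtain
\[
(k-1)V+W+\lambda\varepsilon\le4,\tag{4.5}
\]
where
\[
V=b\bigl(1-\tfrac1{2m}\bigr)-2-\lambda,\qquad W=2(a-2\lambda)+(b-a)\bigl(1-\tfrac1{2m}\bigr)+\Delta_\lambda.
\]
Here $V\ge0$, because $\lambda\le b/2$, and $b\ge8$ for $m=3$, $b\ge6$ for $m\ge4$. We check that (4.5) fails.

\textbf{A.1:} $\lambda=2$. For $m=3$ we have $W\ge\frac{10}3$ and $2\varepsilon\ge\frac{20}{21}$. For $a\ge6$ we have $W>4$. There remains $m=4$, $a=5$, where $\Delta_2\ge\frac4{15}$. If $b\ge7$, then $W>4$. If $b=6$, then $W>3$, $\beta=5$ and $2\varepsilon=1$.

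\textbf{A.2:} $\lambda=c_0\ge3$. Then $a>2\lambda$ and $b>3\lambda$, so $W\ge2+\frac{11}{12}\lambda>4$.

\textbf{A.3:} $\lambda=c_\infty\ge3$, so $m\ge4$. If $b=a$, then $\Delta\ge a\lambda$ and $W>4$. Let $b>a$. Either $\Delta=0$ and $b-a\ge\lambda$, or $\Delta\ge\lambda$. For $a>2\lambda$ this gives $W>4$, by (4.1). So $a=2\lambda$. If $\Delta=0$, then $W\ge\frac78\lambda$ and $V\ge\frac{23}8$. If $\Delta>0$, then $(p,r)=(\lambda,\lambda)$ or $(2\lambda,0)$; hence $W>\frac78+\frac23\lambda$ and $V\ge\frac98$. Thus (4.5) requires $k=1$ and $\lambda\le4$. But then $m$ is $5$ or $7$, so $c_0=1$ and $\lambda\varepsilon\ge\frac95$, which is too much.

\medskip
From now on $\beta\ge b$. By (2.13) the order of $x-x(1)$ is less than $a\le\min(\beta,2m)$, so it equals $m$. For each $\nu$ there is then a coordinate $y_\nu=y-P_\nu(x)$, $\deg P_\nu\le\nu$, of order at least $\min(\beta,(\nu+1)m)$ at $t=1$. Put $h=jp-q\ge1$ and $i=s-jr$. Then
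\[
b=ja+i-h,\quad\Delta=pi+rh,\quad\deg y_{j-1}\le b,\quad\deg y_j\le ja+\max(i,0).
\]
If $i>0$, then $t=\infty$ is the main pole and $p\ge a/2$. Applying (2.13) to $y_{j-1}$ and $y_j$, we get
\[
b>jm,\qquad\min(\beta,(j+1)m)<ja+\max(i,0).\tag{4.6}
\]

If $j=1$, then $i\ge h$ and $c_\infty\le i$. Moreover
\[
B=i\Bigl(p-\frac m{r+i}\Bigr)+h\Bigl(r-\frac mp\Bigr)\ge i\min(p,a-1)-m.\tag{4.7}
\]
If $j\ge2$, then $\beta>2m$, and so $\Lambda\le\frac32m+\frac85$ for $m\ge4$. Thus $\Lambda<2m$ for all $m$, while $A\ge(k-1)(j-1)m$. Hence $k=1$ or $k=j=2$.

\medskip
\textbf{Case B:} $b\le\beta<(j+1)m$. By (4.2) and (4.6),
\begin{align*}
\Gamma&\ge(j-1)k+(b-jm)(a-1)+m-2+\Delta&&(i\le0),\\
\Gamma&\ge jk(1+r)+(b-jm)(p-1)+(i-1)(k+1)+m-1&&(i>0).
\end{align*}
In each subcase below we find $A+B+\cL'>\Lambda$.

\textbf{B.1:} $j=1$. Then $m\ge4$ and $\Gamma\ge ka+(i-1)(k+1)+m-1$. If $i\le2$, then $\rho\ge1$. Here either $\Gamma\ge2m+2$, or $k=i=1$, $\beta=m+1$ and $\Gamma\ge2m>m+\frac{16}5$. If $i\ge3$, then $\Gamma\ge(k+1)a$ and
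\[
A+B+\cL'\ge(k-1)^2+(\tfrac32a-m)+(m-k)(k+1)\ge\tfrac52m-\tfrac12.
\]

\textbf{B.2:} $k=j=2$. Then $A\ge m$ and $\Gamma\ge2m+1$. For $m=3$ we get $A+\cL'\ge\frac{13}2$. For $m\ge4$ we have $\rho\ge\frac13$ and $B\ge m/6$, so $A+B+\cL'\ge\frac{11}6m+\frac13$.

\textbf{B.3:} $k=1$, $j\ge2$. Then $\Gamma\ge2m-1$ and
\[
B\ge\frac{m^3}{(m+1)(2m+1)}+\Delta_m\ge\frac m2-\frac34.
\]
This suffices for even $m$, where $\rho\ge1$, and for odd $m\ge7$, where $\rho\ge\frac{m-1}{m+1}$. For $m=5$ we have $\cL'\ge6>\Lambda$. Let $m=3$, so $\rho=\frac12$. Another cusp would give $\cL'\ge5$. So $\Gamma$ comes from infinity, and $(p,r)=(2,2)$ or $(4,0)$. If $\Delta=0$, then $b\ge10$ and $B\ge2.7$. If $\Delta>0$, then $\Gamma\ge7$ and $\Delta_3>1$. In both cases $B+\cL'>5$.

\medskip
\textbf{Case C:} $\beta\ge b$ and $\beta>(j+1)m$. By (4.6), $jk+\max(i,0)>m$.

\textbf{C.1:} $j=1$. By (4.7),
\[
A+B\ge(k-1)^2+(m+1-k)\min(p,a-1)-m\ge m(m-1)/2.
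\]
On the other hand, $A+B<m+3$ for $m\ge4$ and $A+B\le\frac{34}7$ for $m=3$. This leaves $(m,p,r)=(4,3,3)$, $(3,3,2)$ and $(3,2,2)$. The exact formula in (4.7) gives $B\ge\frac{26}3$, $B\ge5.5$ and $B\ge4.7$ respectively. Only the last case survives, with $i=3$, $h=1$, $\beta=7$. But then $\Gamma=10$ and $\cL'\ge5$.

For $j\ge2$, (4.3) and (4.4) give
\[
A+S+\cL'\le10.3\quad(m=3),\qquad A+S<\tfrac{17}6m+3\quad(m\ge4).\tag{4.8}
\]

\textbf{C.2:} $j\ge2$, $i>0$. We have $S\ge pi+jm+h(r-m/p)$. Use $h\ge1$ if $r\ge1$, and $h\le jk+i-1$ if $r=0$. In both cases we get $S\ge\frac12(i+1)a+jm^2/a$. For $k=1$ we have $i\ge m+1-j$, so $S\ge\frac12ma+2m^2/a$. For $k=j=2$ we get $A+S\ge m+a+2m^2/a$. Both bounds contradict (4.8).

\textbf{C.3:} $j\ge2$, $i\le0$. If $k=1$, then $j>m$ and $b>ma$. So $S>m^2+1$, and $S>10.6$ for $m=3$. This contradicts (4.8). Hence $k=j=2$, $m=3$ and $a=5$. Now (4.8) gives $b=7$ and $S+\cL'\le7.3$. The possible $(p,q;r,s)$ are
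\[
(1,1;4,6),\quad(2,2;3,5),\quad(3,3;2,4),\quad(3,4;2,3),\quad(4,5;1,2),
\]
with $S=7$, $8.8$, $10.5$, $7$, $8.25$. A layer of order $2$ adds at least $\frac12$ to $\cL'$. So only $(3,4;2,3)$ remains, with $\Gamma=0$ and $\beta=13$.

We exclude it directly. By (2.13), $y_1$ and $y_2$ have orders exactly $6$ and $9$. Up to translation and scaling,
\[
x=(t-1)^3Qt^{-2},\quad y_1=(t-1)^6(t+\gamma)t^{-3},\quad y_2=(t-1)^9(t+\delta)t^{-4},
\]
where $Q=t^2+\alpha t+u$, and $y_2=x^2-\xi y_1$ with $\xi\ne0$. Thus
\[
Q^2-\xi t(t+\gamma)=(t-1)^3(t+\delta).
\]
Comparing coefficients, we get $4\xi=(u-1)^3(u+3)$ and $\xi\gamma=(1-u)^3$. So $\gamma=-4/(u+3)$. Since $\beta=13$, the quotient $y_2/xy_1$ is constant modulo $(t-1)^3$. So $Q\cdot(t+\gamma)-\xi't(t+\delta)=(t-1)^3$ for some $\xi'$, whence $u\gamma=-1$. Therefore $u=1$ and $\xi=0$, a contradiction. $\qed$

\section{Annuli of Type $\binom-+$}

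Here $p\ge2$ and $s\ge3$, so both inequalities of Lemma 2.11 fail. Hence the number $\lambda=\max(p',r',m)$, where $m$ is the greatest multiplicity of a cusp, is at least $3$.

Suppose $\lambda\le p$. Since $a>\lambda$ and $s>\lambda$, (2.9) gives
\[
(s-\lambda)(\lambda-1/s)+\cL_\lambda\le3\lambda.
\]
If $\lambda=m$, this contradicts $\cL_\lambda\ge\frac94\lambda$. Otherwise $\lambda\le|q|\le s-2$ or $\lambda\le s/2$. So $s-\lambda\ge2$, and (2.10) gives $\frac56\lambda\le2+\frac25$, which is false.

So $\lambda=m$ and $p<m<n<2p$. In particular $p\ge3$ and $m\ge4$. After a translation of $y$ we have $q=0$, $b=s$ and $\Delta=ps$, and all orders are still at most $m$. The derivation of (4.4) applies, with $A\ge0$. It gives
\[
ps+mr/s\le\tfrac52m+3+m^2/\beta\le\tfrac72m+\tfrac{11}5.
\]
As $s>m$, we get $p=3$, $m=4$ and $n=s=5$. Then $r\ge2$, so the left side is at least $16.6$, while the right side is $16.2$. There are no such annuli. $\qed$

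\section{Annuli of Type $\binom--$}

\textbf{6.I. Reduction.} Put $d=|r|=p-a$. Again both inequalities of Lemma 2.11 fail. All orders are at most $p$, and (2.9) gives
\[
(s-p)(a-1+d/s)+\cL_p\le3p.\tag{6.1}
\]
By (2.3), no cusp has multiplicity $\ge4$. A cusp of multiplicity $3$ gives $\cL_p\ge\frac94p+2(p-3)$. This forces $p=s=4$ and a single cusp $\mathbf E_6$. Then $c_\infty\le2$, against Lemma 2.11. So all cusps have multiplicity $2$, and $c_\infty\ge3$.

Suppose $p\nmid q$. Then $\lambda=c_\infty$ satisfies $\lambda\le p-2$ and $2\lambda\le s$. The three terms on the left of (2.9) are at least $\frac32\lambda-1$, $4$ and $\frac{11}6\lambda-2$, which is too much. So $p\mid q$. If $|q|\ge2p$, the first term of (6.1) exceeds $\frac32p+1$, against (2.10). Therefore $q=-p$ and $s=p+b$.

Put $e=a+b$. The end $t=\infty$ has a layer of order $p$; let $L$ be its length. Leave out this layer, and one unit of weight from one cusp. Let $\sum'$ denote the sum over what remains. Then (2.5) and (6.1) become
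\begin{gather*}
\Gamma:=\sum\nolimits'cw=ab-2+(e-L)(p-1)\ge0,\tag{6.2}\\
\sum\nolimits'(p/c-1)\,cw\le\Xi:=\tfrac76p+2-b(a-1+d/s).\tag{6.3}
\end{gather*}

If $p=3$, then $a=2$, $r'=1$ and $L\le2b+1<3b$. In local coordinates on $T$ at the end $t=\infty$, the form $\omega$ is a unit times $u^{b/2-1}(v^3-u^L+\dots)^{-1/2}du\wedge dv$. It is square integrable there, since $\frac b{2L}+\frac13>\frac12$. It is square integrable elsewhere as in the proof of Lemma 2.11. This contradicts that lemma, so $p\ge4$.

The orders occurring in $\sum'$ are $2$, proper divisors of $p$, and divisors of $r'=\gcd(d,e)$. So they are at most $p/2$, unless $d\mid e$ and $d>a$, when the greatest one is $d$.

The function $z=xy$ is a polynomial of degree $e$ in $1/t$. Let $z_1=z-z(\infty)$ vanish to order $l=e-\nu$ at infinity. Both $z_1$ and $z'$ have $\nu$ zeros in $\C^*$, and $\nu\ge1$ because there is a cusp. By Lemma 2.12, $R=d\log z_1/d\log x$ has degree at most $a+\nu-1$. Let $l'$ be its multiplicity at $t=\infty$. If $p\nmid l$, then $L=l$. If $p\mid l$ and $p\nmid l'$, then $L=l+l'$.

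\st{6.4}{Lemma} \emph{We have $\nu=1$ and $l'=2$, and $(a,b,p)$ is one of $(2,2,6)$, $(2,3,4)$, $(2,4,5)$, $(3,2,4)$.}
\pf \textbf{Case A:} $p\nmid l$. Then $\Gamma=ab-2+\nu(p-1)\ge p+1$, and all orders in $\sum'$ are at most $e$.

\textbf{A.1:} all these orders are at most $p/2$. If $p\ge3e$, then $2\Gamma\le\Xi$, which is false. So $p<3e$. The inequality $\Gamma\le\Xi$ gives $b(2a-1+d/s)\le p/6+5$. Since $b(2a-1)\ge3e-6$, we get $a=b=2$ and $p\le11$. But $6+2\frac{p-2}{p+2}>\frac p6+5$ for $4\le p\le11$.

\textbf{A.2:} $d\mid e$ and $d>a$. Here $\frac ad\Gamma\le\Xi$. If $2d\le e$, then $b>d$ and $b(a-1)\ge\frac43d$. Moreover $\frac ad\Gamma\ge a^2+a$, which is too much. So $d=e$, and
\[
ab-\tfrac53b-\tfrac43a+\tfrac ae\bigl(ab+a-3+(\nu-1)(p-1)\bigr)\le2.
\]
For $a\ge3$ the left side is at least $-\frac43+\frac{18}5>2$. So $a=2$ and $p=e+2$. Either $\nu=1$ and $e\le7$, or $(e,\nu)=(4,2)$ and equality holds. Equality requires all orders to be $4$, whereas there is a layer of order $\gcd(p,l)=2$.

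Thus $\nu=1$, $\deg R\le2$, $\Gamma=3e-5$ and $\Xi=(22-e)/3$. At $t=0$ we have $z_1=xy(1+O(t^e))$, so the layer of order $e$ has length at most $2$. The other orders are at most $3$, since $\gcd(p,l)\mid3$. Now (6.3) gives $\frac2e(2e-2)+\frac13(e-1)(e-3)\le\Xi$, so $e=4$. To $\Gamma=7$ the end $t=\infty$ contributes $2l'$, and the end $t=0$ contributes $3$ or at least $7$. If $l'=1$, the cusps contribute $2$, and the left side of (6.3) is $7.5>6$. So $l'=2$, and $(a,b,p)=(2,2,6)$.

\textbf{Case B:} $p\mid l$. Then $p\le e-1$, that is, $b>d$. By (6.2), $\Gamma\equiv ab-2\pmod{p-1}$.

\textbf{B.1:} $a,b\ge3$. Then $\Xi\ge0$ only for $a=b=3$ and $p=4$ or $5$. Respectively $\Gamma\ge1$ or $\Gamma\ge3$, and in both cases $\Gamma>\Xi$.

\textbf{B.2:} $b=2$. Then $d=\nu=1$ and $p-3\le\Gamma\le\Xi<6-\frac56p$. So $p=4$, $a=3$, $\Gamma=1$ and $L=6$, whence $l'=2$.

\textbf{B.3:} $a=2$, $b=p-1$. Then $\nu=1$, $\Xi<3$ and $\Gamma\equiv-2$. We have $\Gamma\le\Xi$ for $p\ne5$, and $\frac23\Gamma\le\Xi$ for $p=5$. So $p=4$ or $5$, $\Gamma=p-3$ and $L=p+2$, whence $l'=2$.

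\textbf{B.4:} $a=2$, $b\ge p$. Then $\frac2{p-2}\Gamma\le\Xi\le3-\frac p3<2$. From $\Xi\ge0$ we get $(p,b)=(4,5)$ or $b\le2p-4$. In the first case $\Gamma\ge2$. In the second case $l=p$ and $l'\le\nu+1<p$, so $L\le e+1$ and $\Gamma\ge p-1$. Both are impossible. $\qed$

\sub{6.II. The four remaining cases.} Put the cusp at $t=1$. As $\nu=1$, the function $z_1$ is a multiple of $Z=t^{-e}(et-e+1)$. Normalize
\[
x=t^p(1+a_1t^{-1}+a_2t^{-2}+\dots),\qquad y=t^{-p}(1+b_1t^{-1}+b_2t^{-2}+\dots).
\]
The condition $l'=2$ says that $x^lZ^p$ is constant modulo $t^{-2}$, so $a_1=p/e$. Since $l\ge2$, we have $b_1=-a_1$.

For $(a,b,p)=(3,2,4)$ the condition $y'(1)=0$ reads $4+5b_1+6b_2=0$. So $b_2=0$, against $b=2$.

For $a=2$ the condition $x'(1)=0$ reads $p+(p-1)a_1+(p-2)a_2=0$. Hence $t^2+a_1t+a_2$ has real roots $\alpha>1$ and $\alpha'<0$. Since $z$ vanishes at both, $Z(\alpha)=Z(\alpha')$. For even $e$ these values have opposite signs. For $(a,b,p)=(2,3,4)$ the polynomial is $t^2+\frac45t-\frac{16}5$. Then $1.4<\alpha<1.5$ and $-2.3<\alpha'<-2.2$, so $Z(\alpha)>0.4>Z(\alpha')$.

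Thus there are no singular annuli of Type $\binom--$ without an axis, and Main Theorem is proved. $\qed$

\end{document}
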